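# Stable discrete solitons and optical polarons in self-trapped partially coherent photonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that partially coherent light in a saturable self-focusing medium can form a two-dimensional self-trapped lattice that is nonlinearly stable for all propagation distances. The lattice is triangular and widely spaced, and one spacing suffices for perturbations of arbitrarily long period. Keeping the full reaction of the lattice to a probe beam, we derive the sharp threshold power for discrete solitons and the deformation law of a stable optical polaron.

A beam in a waveguide array spreads by discrete diffraction or, at higher power, traps itself as a discrete soliton (DS) [1]. In a photorefractive crystal the array can be written by light [2, 3], and Martin, Eugenieva, Chen and Christodoulides [4] wrote it with partially coherent light. They observed two-dimensional (2D) DS in an almost linear lattice, and polaron-like deformations in a self-trapped one. Their evidence covers a finite crystal, and they attributed the robustness of the lattice to the suppression of modulation instability known for uniform incoherent beams [5]. Later theory treated incoherent waves in imposed lattices [6] and solitons in deformable one-dimensional lattices [7]. Coherent 2D self-trapped lattices have been studied numerically and experimentally [8]. The stability theorems known to us for periodic waves in focusing media restrict the period of the perturbation [9].

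The closest mathematical work concerns Schrödinger systems for orthonormal functions. There, nonlinear attraction beats the cost of orthogonality for sub-cubic nonlinearities [10]. The competition has been resolved near the cubic case in one dimension [11], and there is numerical evidence for triangular crystals in 2D [10, 12].

This Letter gives, to our knowledge, the first proof of stability for a 2D self-trapped lattice of partially coherent light, and for DS and polarons hosted by it. The powers of the coherent modes of a beam are conserved, and equal powers act as an exclusion principle. We show that in 2D this makes distant solitons repel, although the medium is focusing. The repulsion gives the lattice its rigidity.

We use Eqs. (1–3) of Ref. [4] with both beams extraordinarily polarized, so that the lattice is fully nonlinear. In the equivalent modal form [13], with $z$ in units of $1/\beta$, $x\in\mathbb R^2$ in units of $(2k\beta)^{-1/2}$, and a common phase removed, they read

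$$i\partial_z\psi_j=-\Delta\psi_j-f(I)\psi_j,\qquad i\partial_zu=-\Delta u-f(I)u,\qquad f(I)=\frac I{1+I}.\tag1$$

Here $u$ is the probe and $I=\sum_j|\psi_j|^2+|u|^2$. The nonlinearity is globally Lipschitz, so finite-energy solutions exist for all $z$. They conserve the eigenvalues $p_1\ge p_2\ge\dots$ of the mutual coherence $\gamma=\sum_j|\psi_j\rangle\langle\psi_j|+|u\rangle\langle u|$, and the energy

$$E=\operatorname{Tr}(-\Delta\gamma)-\int[I-\ln(1+I)].$$

Let $\Lambda$ be the triangular lattice of spacing $a$. Fields are periodic on a supercell of $N=L^2$ sites, with $L\ge4$ arbitrary. For a function $\xi$ on the sites, $D\xi$ lists its differences across nearest-neighbor bonds. Unmarked norms are $L^2$ or $\ell^2$ norms. Positive constants $c,C$ never depend on $a$ or $L$. Unless stated otherwise, $o(1)$ refers to $a\to\infty$, uniformly in $L$.

Each site is built from a positive radial soliton,

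$$-\Delta Q+\kappa^2Q=WQ,\qquad W=f(Q^2),\qquad p=\|Q\|^2.$$

We require the standard stability conditions [14]: the operator $L_+=-\Delta+\kappa^2-W-2Q^2f'(Q^2)$ has one negative eigenvalue, its kernel is spanned by $\nabla Q$, and $\nu=d\kappa^2/dp$ is finite and positive. These imply that $L_+\ge0$ on the complement of $Q$, with equality only along $\nabla Q$ [14].

The conditions hold at least for all small $\kappa$. Indeed, $\kappa^{-1}Q(x/\kappa)$ is then a regular perturbation of the nondegenerate Townes soliton $Q_T$ [15]. At $\kappa=0$ its derivative $\dot Q$ with respect to $\kappa^2$ solves $L_+\dot Q=-Q_T^5$, while $L_+(Q_T+x\cdot\nabla Q_T)=-2Q_T$. Hence $dp/d\kappa^2\to\frac23\int Q_T^6>0$.

The normalized mode $\phi=Q/\sqrt p$ has the tail $\phi\simeq(A/2\pi)K_0(\kappa|x|)$, and $|\nabla^j\phi|\le C_j\phi$. Two scales govern the problem:

$$t=\frac{A^2}{2\pi}K_0(\kappa a),\qquad \Phi=\frac{pA^4}{8\pi\kappa^2}e^{-2\kappa a}\simeq\frac{pa}\kappa t^2.\tag2$$

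For an index profile $U$, let $\varepsilon_1<\varepsilon_2\le\dots$ and $e_j$ be the eigenvalues and orthonormal modes of $-\Delta-U$. The fields

$$\psi_j=\sqrt p\,e_je^{-i\varepsilon_jz}\quad(j\le N),\qquad u=\sqrt q\,e_1e^{-i\varepsilon_1z}\tag3$$

have a $z$-independent intensity $I_U$. They solve Eq. (1) exactly if $U=f(I_U)$, and we then call them a *filled-band state*. Its modal powers are $p_1^0=p+q$, $p_2^0=\dots=p_N^0=p$, and zero otherwise.

A set of such states is *stable* if, for inputs close enough to it in $H^1$ (summed over any number of modes), $\gamma$ and $|u\rangle\langle u|$ stay arbitrarily close to the set in trace norm for all $z$.

We begin with the lattice and the DS that it supports.

**Theorem 1.** *There is $a_0$ such that, for all $a\ge a_0$ and $L\ge4$, a filled-band state with $q=0$ exists whose index is $U^0=\sum_nV(x-n)$, with $V=W+o(1)$. Its translates form a stable set. Moreover, let $E^0$ be its energy and put $U_\xi=\sum_nV(x-n-\xi_n)$. If an input satisfies*

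$$\|f(I)-U^0\|\le e^{-\kappa a/2},\qquad \eta_0:=E-E^0+\sum_j|p_j-p_j^0|\le c\Phi,$$

*then for all $z$*

$$f(I)=U_{\xi(z)}+w(z),\qquad \Phi\|D\xi(z)\|^2+\|w(z)\|^2\le C\eta_0.\tag4$$

The DS threshold involves the analogue of Weinstein's constant [16] for the infinite triangular lattice,

$$g_c=\inf_\alpha\frac{2\|\alpha\|^2\|D\alpha\|^2}{\sum_n\alpha_n^4},\qquad 6\le g_c\le12.\tag5$$

Below, the *lowest states* are the beams of least energy among those with modal powers $p_j^0$ and with index in a neighborhood $\mathcal W$ of the lattice, specified in step (vii).

**Theorem 2.** *Fix $g>0$ and let $q=gt/\nu$. For $a\ge a_0(g)$ and all $L\ge4$, the lowest states exist, are filled-band states, and form a stable set. Now let $a,L\to\infty$ in any manner.*

*(a) If $g<g_c$, the largest share of the probe power on any one site tends to zero.*

*(b) If $g>g_c$, the probe is a DS: for each $M$, some block of at most $2M\times2M$ sites carries a share of at least $1-CM^{-1/2}-o(1)$.*

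The transition therefore occurs at $q_c=g_ct/\nu$. A tight-binding model that freezes the lattice intensity has $\nu_0=\int f'(Q^2)\phi^4$ in place of $\nu$. As $\kappa\to0$, $\nu_0=O(\kappa^2)$ while $\nu$ has a positive limit. Neglecting the reaction of the lattice can thus overestimate the threshold by an arbitrarily large factor.

We turn next to a stronger probe, which displaces the sites. Let $s_{mn}=(\xi_m-\xi_n)\cdot(m-n)/a$ be the elongation of a bond, and define

$$\mathcal E_b(\xi)=\sum_{\rm bonds}\left(b_{mn}e^{-2\kappa s_{mn}}-1\right),\tag6$$

where $b_{mn}=b$ on the six bonds at site $0$ and $b_{mn}=1$ elsewhere.

**Theorem 3.** *Fix $\sigma>0$, and let $q=\sigma\kappa/(\nu a)$ and*

$$b=\frac{1-e^{-\sigma}}\sigma.\tag7$$

*For $a\ge a_0(\sigma)$ and all $L\ge4$, the lowest states exist, are filled-band states, and form a stable set. In each of them, site $0$ carries a share $1-o(1)$ of the probe, and the index satisfies*

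$$\|U-U_\xi\|=o(1),\qquad\|D(\xi-\xi^*)\|=o(1).$$

*Here $\xi^*$ is the minimizer of $\mathcal E_b$, unique up to translation. In $\xi^*$ the six neighbors are drawn toward the probe by a distance at least $c>0$.*

This state is an optical polaron. The probe weakens the repulsion on six bonds by the factor $b$, and the pressure of the surrounding lattice closes them in. The displacements stay finite even though $q/p\to0$.

The proofs share seven preparatory steps.

(i) We pass from the fields to the index. Call $U$ admissible if $-1\le U<1$, and put $G(U)=-U-\ln(1-U)$, so that $G''\ge1/4$. For $I\ge0$, the function $G(U)-UI$ has its only minimum at $U=f(I)$, with value $\ln(1+I)-I$. Define

$$J_q(U)=p\sum_{j\le N}\varepsilon_j(U)+q\,\varepsilon_1(U)+\int G(U).$$

For $U=f(I)$ we have $E=\operatorname{Tr}\gamma(-\Delta-U)+\int G(U)\ge\sum_jp_j\varepsilon_j+\int G(U)$. All $\varepsilon_j\ge-1$, so whenever $\varepsilon_N<0$,

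$$J_q(f(I))\le E+\sum_j|p_j-p_j^0|.\tag8$$

Let $\mathcal W$ be a weakly compact set of admissible indices on which $\varepsilon_N<\min(0,\varepsilon_{N+1})$. The eigenvalues are weakly continuous and $G$ is convex, so $J_q$ attains its minimum on $\mathcal W$. *If all minimizers are interior to $\mathcal W$ in the $L^2$ distance, they give a stable set of filled-band states.*

To see that they are solutions, use the modes of a minimizer $U$ as trial modes for $U+s[f(I_U)-U]$. For small $s>0$ this lowers $J_q$ unless $U=f(I_U)$. By Eq. (8), these states have the least energy.

Stability follows as in Ref. [17]. Take inputs approaching the set, and distances $z_k$ no later than the first arrival of $f(I)$ at the boundary of $\mathcal W$. Power and kinetic energy are bounded, so a subsequence of $\gamma(z_k)$ converges in trace norm. The limit has modal powers $p_j^0$ and energy at most $\min J_q$. By Eq. (8) and the spectral gaps it belongs to the set, so the boundary is never reached. Since $\|u\|$ and $\|\gamma u-(p+q)u\|$ are conserved, the probe converges as well, up to a phase.

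(ii) Consider one well in the plane. The Hessian of $p\varepsilon_1+\int G$ at $W$ is

$$\mathcal K=G''(W)-\chi,\qquad\langle w,\chi w\rangle=2\langle Qw,L_-^{-1}Qw\rangle.$$

Here $L_-=-\Delta+\kappa^2-W$, the inverse is the reduced resolvent, and $\chi$ is compact. For real $\zeta\perp Q$, take the form

$$\langle\zeta,L_-\zeta\rangle-2\langle Q\zeta,w\rangle+\tfrac12\int G''(W)w^2.$$

Its minimum over $\zeta$ is $\frac12\langle w,\mathcal Kw\rangle$. Its minimum over $w$ is $\langle\zeta,L_+\zeta\rangle$, because $1/G''(W)=f'(Q^2)$. Hence $\mathcal K\ge0$, its kernel is spanned by $\nabla W$, and it has a gap above zero.

Differentiating $G'(W)=p\phi^2$ and $\varepsilon_1(W)=-\kappa^2$ in $p$ gives $\mathcal K\partial_pW=\phi^2$ and $\langle\phi^2,\partial_pW\rangle=\nu$. The gap and the Cauchy–Schwarz inequality now yield

$$\langle w,\mathcal Kw\rangle\ge c\|w\|^2-C|\langle\nabla W,w\rangle|^2,\qquad \langle w,\mathcal Kw\rangle\ge\frac{\langle\phi^2,w\rangle^2}\nu.\tag9$$

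We also need these bounds for perturbations that are small only in $L^2$. Let $U\to W$ uniformly and $\|w\|\to0$, with $U$ and $U+w$ admissible. Replace $G''(W)$ in $\mathcal K$ by the exact Taylor weight

$$\mu=2\int_0^1(1-s)G''(U+sw)\,ds\ge\tfrac14.$$

Along a subsequence, $\mu\to G''(W)$ almost everywhere and $w/\|w\|$ converges weakly to some $y$. Lower semicontinuity and the compactness of $\chi$ give

$$\liminf\frac{\langle w,(\mu-\chi)w\rangle}{\|w\|^2}\ge\langle y,\mathcal Ky\rangle+\tfrac14\left(1-\|y\|^2\right).$$

Taking $c\le1/4$, we see that both bounds (9) survive the replacement, with an error $o(\|w\|^2)$.

(iii) Many wells are handled by multiple scattering [18]. Put $h=e^{-0.97\kappa a}$, and let $\lesssim$ denote an inequality up to a factor $Ca^C$. Let $U=\sum_nV_n$, with wells centered at $X_n=n+\xi_n$ and $\|D\xi\|\le C$. Measure each well by

$$\|V_n\|_*=\max_{j\le2}\,\sup_x\,e^{1.98\kappa|x-X_n|}|\nabla^jV_n|.$$

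Each $V_n$ will be within $o(1/a)$ of $W(x-X_n)$ in this norm. The one exception occurs in Theorem 3, where $V_0$ is that close to the well $\tilde W$ of the soliton with power $p+q$ and decay rate $\tilde\kappa$. Through step (vii), $q$ is zero or is as in Theorem 3.

Let $\Gamma$ be a small fixed circle about $-\kappa^2$. It encloses only the ground level of each well, and $\operatorname{Re}\sqrt{-\lambda}\ge0.99\kappa$ on it. For Theorem 3 we also use the circle $\tilde\Gamma$ about $-\tilde\kappa^2$ of radius $(\tilde\kappa^2-\kappa^2)/2\sim1/a$. Set

$$R_0=(-\Delta-\lambda)^{-1},\qquad T_n=V_n+V_n(-\Delta-V_n-\lambda)^{-1}V_n,\qquad\omega_n=e^{-0.99\kappa|x-X_n|}.$$

On either contour, $T_n=\omega_n\tau_n\omega_n$ with $\|\tau_n\|\le Ca$. The kernel $K_0(\sqrt{-\lambda}\,|x-y|)/2\pi$ of $R_0$ gives

$$\|\omega_mR_0\omega_n\|_{\rm HS}\le Ce^{-0.98\kappa|X_m-X_n|},\qquad\|R_0(x,\cdot)\,\omega_n\|\le Ce^{-0.98\kappa|x-X_n|},$$

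where HS denotes the Hilbert–Schmidt norm. The full resolvent is a sum over paths with consecutive wells distinct,

$$R=R_0+\sum_{\rm paths}R_0T_{n_1}R_0\cdots T_{n_k}R_0.\tag{10}$$

A path of total length $\ell$ contributes $\lesssim h^{\ell/a}$, so the series converges uniformly in $L$. Periodic images only add longer steps. Since $L\ge4$, they alter one-well and nearest-neighbor terms by $\lesssim h^3$, which is below every error kept here.

Factor the one-well determinants out of the regularized Fredholm determinant $\det_2(1-UR_0)$. What remains is $\det_2(1-\tau B)$, with $B_{mn}=\omega_mR_0\omega_n$ for $m\ne n$ and $B_{nn}=0$. Its logarithm is a convergent series, so it does not wind. Thus $\Gamma$ encloses $N$ eigenvalues and $\tilde\Gamma$ encloses one. They are the lowest ones, because Eq. (10) also converges for real $\lambda$ to the left of either contour. The argument principle gives

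$$\sum_{\rm enclosed}\varepsilon_j=\sum_{\rm enclosed}(\text{one-well levels})+\sum_{k\ge2}\frac1k\sum_{\text{closed paths}}\oint\frac{d\lambda}{2\pi i}\operatorname{Tr}\left(T_{n_1}R_0\cdots T_{n_k}R_0\right).\tag{11}$$

The path bounds persist under complex changes of the wells of weighted supremum norm $c/a$. By Cauchy's estimates they also hold for derivatives with respect to the wells, and hence for two derivatives with respect to the positions.

(iv) We show that changes of shape are costly. Put $\delta=h^{1/2}$ and $\phi_n=\phi(x-X_n)$, and let $w_n$ be the restriction of $w$ to the Voronoi cell of $X_n$. Suppose that $U+w$ is admissible, and that $\|w_n\|\le\delta$ and $w\perp\nabla V_n$ for every $n$. Then

$$J_q(U+w)-J_q(U)-\langle J_q'(U),w\rangle\ge\max\Big\{c\|w\|^2,\ \sum_n\frac{\langle\phi_n^2,w\rangle^2}{2\nu}-o(\|w\|^2)\Big\}.\tag{12}$$

Indeed, the term of order $k\ge2$ in $w$ of an eigenvalue sum is $(2\pi ik)^{-1}\oint\operatorname{Tr}(wR)^kd\lambda$. In 2D we have $\|wR\|_{\rm HS}\lesssim\|w\|$ and $\|wR\|\lesssim\delta$. The orders $k\ge3$ therefore total $\lesssim\delta\|w\|^2$.

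For $k=2$, insert Eq. (10) in $R(x,y)R(y,x)$. The term without wells is holomorphic and drops out. A path that meets two different wells, or that meets one well with $x$ or $y$ outside its cell, has length at least $a-C$. By Schur's test these paths contribute $\lesssim h\|w\|^2$. What remains is $-\frac12\sum_n\langle w_n,\chi w_n\rangle+o(\|w\|^2)$, with $\chi$ centered at $X_n$.

Orthogonality gives $\sum_n|\langle\nabla W(\cdot-X_n),w_n\rangle|^2=o(\|w\|^2)$. Applying step (ii) in each cell proves Eq. (12). If also $\sup|w|=o(1)$, the left side of Eq. (12) equals $\frac12\sum_n\langle w_n,\mathcal Kw_n\rangle+o(\|w\|^2)$.

(v) We now construct the lattice. By Eq. (10), the gradient $J_q'(U)=G'(U)-I_U$ at a point $x$ is

$$\sum_nr_n+\Big[G'(U)-\sum_nG'(V_n)\Big]+(\text{paths from $x$ to $x$ through two or more wells}).\tag{13}$$

Here $r_n$ is the gradient for well $n$ alone, which vanishes for an exact soliton. The bracket is at most $C\sum_{m\ne n}|V_mV_n|$. The last two groups are $\lesssim h^2$. So are their derivatives in $X_m$, which in addition decay exponentially in $|x-X_m|/a$.

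Minimize $J_0$ over the indices $\sum_nW(x-n)+v$, where $v$ is even, $\Lambda$-periodic, and of norm at most $\delta$ per cell. Evenness supplies the orthogonality needed in Eq. (12). Equations (12) and (13) show that a minimizer has $v$ of norm $\lesssim h^2$ per cell, so it is interior. The trial variation of step (i) respects the symmetry. The minimizer $U^0$ therefore satisfies $U^0=f(I_{U^0})$, that is, $J_0'(U^0)=0$.

The vector $(e_1,\dots,e_N)$ has unit norm per cell and solves an elliptic system with $|\varepsilon_j|\le1$. Interior regularity bounds every derivative of $U^0$, independently of $a$ and $L$. Interpolation then gives $\|v\|_{C^2}\lesssim h^{1.95}$.

Choose a smooth partition of unity $\sum_n\theta(x-n)=1$, with bounded derivatives and with $\theta$ supported in $|x|\le0.6a$. Define $V=W+\theta v$. Then $U^0=\sum_nV(x-n)$ and $\|V-W\|_*\lesssim h^{0.7}$. For Theorem 3 we use the family $\tilde U_\xi=U_\xi+(\tilde W-W)(x-\xi_0)$. In both families, one-well perturbation theory gives

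$$\|r_n\|\lesssim h^{1.95},\qquad|\nabla r_n(x)|\lesssim h^{0.7+2|x-X_n|/a}.$$

Fix $n$ and deform the lattice along $s(\xi-\xi_n)$, $0\le s\le1$, so that well $n$ stays at rest. In its cell, expression (13) vanishes at $s=0$. Every moving well is at least $a/2-C$ away, so the $s$-derivative is $\lesssim h^{1.7}\sum_me^{-|m-n|/a}|\xi_m-\xi_n|$. Squaring and summing over the cells gives the first of the bounds

$$\|J_0'(U_\xi)\|\lesssim h^{1.7}\|D\xi\|,\qquad\|J_q'(\tilde U_\xi)\|\lesssim h^{1.7}.\tag{14}$$

The second follows because the two gradients differ only in the terms of Eq. (13) that contain well $0$.

(vi) The central step is the interaction of two wells $W$ at distance $d$. Near the ground level,

$$T=\frac{|W\phi\rangle\langle W\phi|}{-\kappa^2-\lambda}+T^{\rm reg},$$

where $T^{\rm reg}$ is a bounded holomorphic operator multiplied on both sides by $W^{1/2}$. At $\lambda=-\kappa^2$ we have $R_0W\phi=\phi$. Taking residues, the round trip between the two wells in Eq. (11) contributes to $J_0$ the amount

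$$\Psi(d)=p\,\partial_\lambda\big[t(\lambda,d)^2\big]_{\lambda=-\kappa^2}-2p\,\langle\phi_m,T_n^{\rm reg}\phi_m\rangle,$$

where $t(\lambda,d)=\langle(W\phi)_m,R_0(W\phi)_n\rangle$.

The function $W\phi$ is radial and decays as $e^{-3\kappa|x|}$. The addition theorem for modified Bessel functions therefore gives, with $\varkappa=\sqrt{-\lambda}$,

$$t(\lambda,d)=\frac{A(\varkappa)^2}{2\pi}K_0(\varkappa d)+O(e^{-2\kappa d}),\qquad A(\varkappa)=\int\mathrm I_0(\varkappa|x|)\,W\phi\,dx.$$

This formula may be differentiated in $\lambda$ and $d$, and $A(\kappa)=A$. Thus $t(\lambda,d)^2\simeq A(\varkappa)^4e^{-2\varkappa d}/(8\pi\varkappa d)$, and the $\lambda$-derivative multiplies it by $d/\kappa$ to leading order.

The second term of $\Psi$ and its first two derivatives are bounded by a constant times

$$\int\phi_m^2\phi_n^2\le C\int\frac{e^{-2\kappa(|x-X_m|+|x-X_n|)}}{|x-X_m|\,|x-X_n|}\,dx=2\pi CK_0(2\kappa d)=O\big(d^{-1/2}e^{-2\kappa d}\big),\tag{15}$$

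where the integral is done in elliptic coordinates. Consequently

$$\Psi^{(j)}(d)=(-2\kappa)^j\,\frac{pA^4}{8\pi\kappa^2}\,e^{-2\kappa d}\left[1+O(d^{-1/2})\right],\qquad j=0,1,2.\tag{16}$$

The repulsion has the same exponential rate as the overlap (15), but exceeds it by a factor of order $\sqrt d$.

We check that all other contributions to $\partial_s^2J_0(U_{s\xi})$ are $o(\Phi)\|D\xi\|^2$. One-well levels do not depend on position. Replacing $W$ by $V$ changes $\Psi$ and its derivatives by $\lesssim h^{2.7}$. Every other closed path has length at least $3a-C$. Each is invariant under a common translation of its wells, so its second derivative involves only differences $\xi_m-\xi_n$. Together these paths give $\lesssim h^3\|D\xi\|^2$.

For the local term, write $\int G(U)=\sum_n\int V_n\hat G(U)$ with the smooth function $\hat G(U)=G(U)/U$. Each summand is translation invariant and can be differentiated in the rest frame of its own well. The resulting second derivative is at most

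$$C\sum_{m\ne n}|\xi_m-\xi_n|^2\int|V_n|\left(|\nabla V_m|+|\nabla^2V_m|\right),$$

which is $o(\Phi)\|D\xi\|^2$ by Eq. (15).

A bond has length $a+s_{mn}+O(1/a)$, and its transverse stiffness $\Psi'/d$ is $O(\Phi/a)$. Also $\sum s_{mn}=0$, by telescoping along rows, and $J_0'(U^0)=0$. Integrating twice in $s$, we obtain

$$J_0(U_\xi)-J_0(U^0)=\Phi\left[\mathcal E_1(\xi)+o(1)\|D\xi\|^2\right].\tag{17}$$

(vii) The triangular geometry turns this repulsion into rigidity. Let $\mathbf d_1,\mathbf d_2,\mathbf d_3$ be unit bond vectors with zero sum. In Fourier variables, $\sum s_{mn}^2$ has the density $\sum_i\mu_i|\mathbf d_i\cdot\hat\xi|^2$, where $\mu_i=|e^{ia\mathbf k\cdot\mathbf d_i}-1|^2$. The numbers $\sqrt{\mu_i}$ obey the triangle inequalities, so the second largest $\mu_i$ is at least a quarter of the largest. Any two directions satisfy $|\mathbf d_i\cdot\hat\xi|^2+|\mathbf d_j\cdot\hat\xi|^2\ge|\hat\xi|^2/2$. Hence

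$$\sum_{\rm bonds}s_{mn}^2\ge\tfrac1{24}\|D\xi\|^2.\tag{18}$$

It follows that $\mathcal E_b$ is uniformly convex in $D\xi$ on bounded sets, and that $\mathcal E_1\ge c\|D\xi\|^2$ there.

Let $\mathcal W$ consist of the admissible indices within $L^2$ distance $\delta$ of some $U_\xi$ with $\|D\xi\|\le\rho$. For Theorems 1 and 2 we take $\rho=1$. For Theorem 3 we use $\tilde U_\xi$ and a constant $\rho$ chosen below. This set is weakly compact and has the spectral gap required in step (i).

The functions $\nabla V_n$ are almost orthogonal, so $\|U_{\xi'}-U_\xi\|\ge c\|\xi'-\xi\|$ for $\xi'$ in a small fixed ball about $\xi$. Given $U\in\mathcal W$, its distance to $U_{\xi'}$ therefore has an interior minimum in that ball. This gives a decomposition $U=U_\xi+w$ with $\|D\xi\|\le\rho+1$, $\|w\|\le\delta$ and $w\perp\nabla V_n$. The same holds for $\tilde U_\xi$.

*Proof of Theorem 1.* Combine Eqs. (12), (14), (17) and (18). The cross term is absorbed by using $h^{1.7}\|D\xi\|\|w\|\le h^{3.2}\|D\xi\|^2+h^{0.2}\|w\|^2$. On $\mathcal W$ we obtain

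$$J_0(U)-J_0(U^0)\ge c\Phi\|D\xi\|^2+c\|w\|^2.\tag{19}$$

The minimizers are thus the translates of $U^0$, and step (i) applies. Equations (8) and (19) give Eq. (4) as long as $f(I)\in\mathcal W$. For $\eta_0\le c\Phi$ that bound keeps $f(I)$ away from the boundary, so by continuity it holds for all $z$. ∎

*Proof of Theorem 2.* Write $J_q=J_0+q\varepsilon_1$, and for $U=U_\xi+w\in\mathcal W$ put $H=-\Delta-U+\kappa^2$. The $\phi_n$ are orthonormal up to $\lesssim h$, and

$$\Big\|H\sum_n\alpha_n\phi_n\Big\|\lesssim(h+\|w\|)\|\alpha\|.$$

Their span is therefore within $o(1)$ of the $N$-dimensional band, and $H\ge c$ on its complement. The component of $e_1$ in that complement has norm $\lesssim h+\|w\|$, and it affects $\varepsilon_1$ only at second order.

The matrix $\langle\phi_m,H\phi_n\rangle$ has diagonal entries $-y_n$, where $y_n=\langle\phi_n^2,w\rangle$, and nearest-neighbor entries $-t(-\kappa^2,|X_m-X_n|)$. The remainder has norm $\lesssim h^{1.5}+h\|w\|$. If $\alpha$ is the normalized coefficient vector of $e_1$, then

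$$\varepsilon_1+\kappa^2=t\left(\|D\alpha\|^2-6\right)-\sum_ny_n\alpha_n^2+O\left(t\|D\xi\|+a^C\|w\|^2\right)+o(t).\tag{20}$$

For any other unit vector $\alpha$, the right side is an upper bound, by Rayleigh's principle.

Put

$$\mathcal D_g(\alpha)=\|D\alpha\|^2-\frac g2\sum_n\alpha_n^4,\qquad J_*=J_0(U^0)-q\kappa^2-6qt.$$

Repeat the derivation of Eq. (19), giving the two bounds in Eq. (12) the weights $\eta$ and $1-\eta$. Add $q$ times Eq. (20) and minimize over each $y_n$. Since $qt/\Phi=O(1/a)$ by Eq. (2), the term $qt\|D\xi\|$ is absorbed at a cost $o(qt)$. For fixed $\eta\in(0,1)$ the result is

$$J_q(U)-J_*\ge c\Phi\|D\xi\|^2+c\eta\|w\|^2+qt\left[\mathcal D_{g/(1-\eta)}(\alpha)-o(1)\right].$$

Conversely, for any unit vector $\alpha$, take the trial index $U^0+q\sum_n\alpha_n^2\,\partial_pW(x-n)$. The last statement of step (iv) and Eq. (20) give $J_q-J_*\le qt[\mathcal D_g(\alpha)+o(1)]$.

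A minimizer therefore has $\|D\xi\|=o(1)$ and $\|w\|=O(q)$. It is interior, and step (i) applies. Since $\eta$ is arbitrary, its probe satisfies

$$\mathcal D_g(\alpha)\le\min_{\|\alpha'\|=1}\mathcal D_g(\alpha')+o(1).\tag{21}$$

The shares of probe power in the cells equal $\alpha_n^2$, up to a total error $o(1)$.

It remains to analyze Eq. (21), in the spirit of Ref. [16]. On the infinite lattice, $\alpha_n^2$ is at most half the total variation of $\alpha^2$ along any row through $n$. This gives $\sum\alpha_n^4\le\|\alpha\|^2\|D_i\alpha\|\|D_j\alpha\|$ for any two bond directions $i\ne j$. Choosing the two smallest factors gives $g_c\ge6$, and a single-site vector gives $g_c\le12$.

Cut the supercell by a grid into blocks with sides between $M$ and $2M$. Multiply $\alpha$ by a cutoff that vanishes on the grid and rises to 1 within $\sqrt M$ sites. By averaging over translations of the grid, we may assume that these strips hold at most $CM^{-1/2}$ of $\|\alpha\|^2$. The resulting pieces $\alpha^{(i)}$ can be viewed on the infinite lattice. Their weights $m_i=\|\alpha^{(i)}\|^2$ satisfy $\sum m_i\le1$, and

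$$\mathcal D_g(\alpha)\ge\sum_i\mathcal D_g(\alpha^{(i)})-CM^{-1/2}.$$

If $g<g_c$, take $M=L$. The right side is at least $\frac12(g_c-g)\sum\alpha_n^4-CL^{-1/2}$. The minimum in Eq. (21) is negative, as a constant vector shows. Hence $\sum\alpha_n^4\to0$, which is (a).

If $g>g_c$, the infimum $\mathcal D_\infty$ over unit vectors on the infinite lattice is negative. The minimum in Eq. (21) is at most $\mathcal D_\infty+o(1)$ as $L\to\infty$. Scaling gives $\mathcal D_g(\alpha^{(i)})\ge m_i^2\mathcal D_\infty$. Therefore $\max_im_i\ge\sum_im_i^2\ge1-CM^{-1/2}-o(1)$, which is (b). ∎

*Proof of Theorem 3.* Evaluate $J_q(\tilde U_\xi)$ from Eq. (11), with weight $p$ on $\Gamma$ and weight $q$ on $\tilde\Gamma$. It differs from $J_0(U_\xi)$ only in terms that contain well $0$, because all other integrands are holomorphic inside $\tilde\Gamma$. By the bounds of step (vi), these terms amount to a constant plus $o(\Phi)$, apart from the six round trips at site $0$.

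In each of those round trips the double pole splits into two simple poles. The terms containing $T^{\rm reg}$ are again $o(\Phi)$ by Eq. (15). The remaining residues give

$$\frac{p\,\tilde t(-\kappa^2,d)^2-(p+q)\,\tilde t(-\tilde\kappa^2,d)^2}{\tilde\kappa^2-\kappa^2},$$

where $\tilde t$ is $t(\lambda,d)$ with one soliton of power $p+q$. Now $\tilde\kappa^2-\kappa^2\simeq\nu q=\sigma\kappa/a$ and $2(\tilde\kappa-\kappa)d\to\sigma$. The expression is therefore

$$\frac a{\sigma\kappa}\,\frac{pA^4e^{-2\kappa d}}{8\pi\kappa a}\left[1-e^{-\sigma}+o(1)\right]=\Phi\left[b\,e^{-2\kappa s_{0n}}+o(1)\right].$$

Together with Eq. (17), this gives $J_q(\tilde U_\xi)=J_{**}+\Phi[\mathcal E_b(\xi)+o(1)]$, with $J_{**}$ independent of $\xi$. By Eqs. (12) and (14),

$$J_q(\tilde U_\xi+w)\ge J_{**}+\Phi\left[\mathcal E_b(\xi)-o(1)\right]+c\|w\|^2.\tag{22}$$

Because $\sum s_{mn}=0$, we can write $\mathcal E_b=\sum(b_{mn}e^{-y}-1+y)$ with $y=2\kappa s_{mn}$. The six special terms are at least $\ln b$ and tend to infinity with $|y|$. All others are at least $c\min(y^2,|y|)$. With Eq. (18) and $\mathcal E_b(0)<0$, this shows that $\xi^*$ exists and that $\|D\xi^*\|\le C_b$ for all $L$. Strict convexity gives uniqueness.

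Take $\rho=C_b+1$, and compare Eq. (22) with the trial index $\tilde U_{\xi^*}$. Every minimizer has $\|w\|^2=o(\Phi)$ and, by uniform convexity, $\|D(\xi-\xi^*)\|=o(1)$. It is interior, so step (i) applies. We also have $\|\tilde U_\xi-U_\xi\|=O(q)$. Integrating Eq. (10) around $\tilde\Gamma$, and using $\|wR\|=o(1)$, gives $e_1=\phi_0+o(1)$.

By uniqueness and sixfold symmetry, the six bonds at site $0$ share one elongation $s^*$. Moving only the six neighbors slightly inward gives $\mathcal E_b\le-6(1-b)-c$. On the other hand, $\mathcal E_1\ge0$ implies $\mathcal E_b(\xi^*)\ge-6(1-b)e^{-2\kappa s^*}$. Hence $s^*\le-c$. ∎

In summary, the model of Ref. [4] has exact 2D self-trapped lattices, discrete solitons and polarons that are stable over unlimited distances. The lowest probe state localizes at $q_c=g_ct/\nu$, and a stronger probe deforms the lattice according to Eqs. (6) and (7).

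These results hold at large spacing. We have not estimated $a_0$, and the energy barrier $\Phi$ is exponentially small. The proofs concern a triangular lattice without free edges and with a uniformly filled band. They do not cover the square, Gaussian-correlated lattices of the experiment, for which the rigidity bound (18) fails and the modal powers are unequal.

References:

[1] D. N. Christodoulides and R. I. Joseph, Opt. Lett. **13**, 794 (1988).

[2] N. K. Efremidis et al., Phys. Rev. E **66**, 046602 (2002); J. W. Fleischer et al., Nature **422**, 147 (2003).

[3] Z. Chen and K. McCarthy, Opt. Lett. **27**, 2019 (2002).

[4] H. Martin, E. D. Eugenieva, Z. Chen and D. N. Christodoulides, Phys. Rev. Lett. **92**, 123902 (2004); arXiv:nlin/0307047.

[5] M. Soljačić et al., Phys. Rev. Lett. **84**, 467 (2000).

[6] H. Buljan et al., Phys. Rev. Lett. **92**, 223901 (2004); M. Jablan et al., Opt. Express **15**, 4623 (2007).

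[7] A. S. Desyatnikov et al., Phys. Rev. Lett. **91**, 153902 (2003); A. A. Sukhorukov, Phys. Rev. E **74**, 026606 (2006).

[8] Y. V. Kartashov, V. A. Vysloukh and L. Torner, Phys. Rev. E **68**, 015603 (2003); A. S. Desyatnikov et al., Opt. Express **14**, 2851 (2006).

[9] T. Gallay and M. Haragus, arXiv:math/0609027; B. Deconinck and J. Upsal, arXiv:1901.08702; F. Natali, arXiv:2503.13201.

[10] D. Gontier, M. Lewin and F. Q. Nazar, Arch. Ration. Mech. Anal. **240**, 1203 (2021).

[11] B. Chen, Y. Guo, Y. Luo and J. Wei, arXiv:2610.17941.

[12] R. L. Frank, D. Gontier and M. Lewin, arXiv:2010.02981.

[13] D. N. Christodoulides et al., Phys. Rev. E **63**, 035601 (2001).

[14] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973); M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986).

[15] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

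[16] M. I. Weinstein, Nonlinearity **12**, 673 (1999); see also S. Flach, K. Kladko and R. S. MacKay, Phys. Rev. Lett. **78**, 1207 (1997).

[17] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[18] M. Klaus and B. Simon, Ann. Inst. H. Poincaré A **30**, 83 (1979); B. Simon, Trace Ideals and Their Applications, 2nd ed. (AMS, Providence, 2005).
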